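# A short self-contained proof of the local optimality of Zaks–Perles–Wills simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the $d$-dimensional lattice simplices that have $k$ interior lattice points and a facet with exactly one lattice point in its relative interior. Averkov proved that the Zaks–Perles–Wills simplex is the unique one of largest volume. We give a short proof of this theorem, including uniqueness, for all $d\ge2$ and $k\ge0$. It uses one averaging lemma, one summation by parts, and division with remainder.

## 1. Introduction

The Sylvester sequence is defined by $s_1=2$ and $s_{n+1}=s_1\cdots s_n+1$. Fix integers $d\ge2$ and $k\ge0$, and put
$$
t=s_1\cdots s_{d-1}=s_d-1,\qquad h=(k+1)t .
$$
The simplex of Zaks, Perles and Wills [12] is
$$
S_{d,k}=\operatorname{conv}(0,\ s_1e_1,\ \dots,\ s_{d-1}e_{d-1},\ he_d).
$$

Let $\mathcal S^d(k,1)$ be the family of $d$-dimensional simplices with vertices in $\mathbb Z^d$ that have exactly $k$ interior lattice points and a facet with exactly one lattice point in its relative interior. A *unimodular transformation* is an affine map of $\mathbb R^d$ that carries $\mathbb Z^d$ onto itself.

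**Theorem (Averkov [1]).** *The simplex $S_{d,k}$ belongs to $\mathcal S^d(k,1)$. Every $S\in\mathcal S^d(k,1)$ satisfies*
$$
\operatorname{vol}(S)\le \frac{(k+1)t^2}{d!}=\operatorname{vol}(S_{d,k}),
$$
*with equality if and only if a unimodular transformation maps $S$ onto $S_{d,k}$.*

### Previous results

Balletti and Kasprzyk [6] formulated the conjecture that, for $d\ge3$ and $k\ge1$, the simplex $S_{d,k}$ has the largest volume among all lattice $d$-polytopes with $k$ interior lattice points. Averkov, Krümpelmann and Nill proved this for simplices with $k=1$ [4], and for all simplices with $k\ge1$ up to a factor $d+1$ [5]. A recent preprint of Liu, Tang, Tao and Zhang [9] completes the case $d=3$ and reports the general conjecture as open.

To my knowledge, the only previous proof of the Theorem for all $d$ and $k$ is the one in [1]. It imports three results:

1. Van der Corput's inequality for centrally symmetric convex bodies.
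2. The characterization of equality in that inequality, proved in a separate paper [3].
3. The sharp lower bound from [4] for the product of the barycentric coordinates of the unique interior lattice point of a lattice simplex, together with the uniqueness of the extremal simplex.

The third result rests in turn on the product–sum inequalities of [2], a constrained minimization problem, and an arithmetic analysis of the equality case. Given these three results, [1] finishes by studying slices of $S$, separately for $k=0$ and $k\ge1$.

### What is new

The contribution of this note is a proof that assumes none of these results. It simplifies the argument in three places.

- One counting statement, Lemma 1, gives both the volume estimate and the product–sum inequalities.
- The minimization problem is solved in a few lines, with its equality case, by one summation by parts stopped at a suitable index (Lemma 2).
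- Uniqueness is proved by writing down a basis of the lattice (Section 4). This eliminates both the equality case of van der Corput's inequality and the prior classification of the extremal facet. It also treats all $k\ge0$ at once.

Several ideas come from earlier work. The averaging in Lemma 1 is Blichfeldt's [7]. The use of a box whose sides are barycentric coordinates is due to Pikhurko [10] and was adapted to facets in [1]. The inequalities (4) below are from [2], and their proof uses Hensley's way of producing a second interior point [8]. Lemma 2 is an instance of the optimization problem studied in [4]. Its proof here was suggested by Soundararajan's majorization argument for Egyptian fractions [11] and by the usual proof of Karamata's inequality. The reduced points of Section 4 play the role of the cubes inscribed in slices in [1]. All these citations are for credit only.

### Notation

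For a vector $y$, let $\sigma(y)$ be the sum of its coordinates. Inequalities between vectors are coordinatewise, so $y<c$ means $y_i<c_i$ for every $i$. Put
$$
a=\Bigl(\frac1{s_1},\dots,\frac1{s_{d-1}},\frac1t\Bigr).
$$
Since $\frac1{s_n-1}-\frac1{s_n}=\frac1{s_{n+1}-1}$, induction gives
$$
a_1\cdots a_n=1-a_1-\dots-a_n\qquad(1\le n<d). \tag{1}
$$
In particular, $\sigma(a)=1$ and $a_1\cdots a_d=1/t^2$.

## 2. Two lemmas

For a full-rank lattice $\Gamma\subset\mathbb R^n$ and a vector $c>0$ in $\mathbb R^n$, define
$$
K(\Gamma,c)=\{y\in\Gamma:\ y<c,\ \ \sigma(y)\ge0\}.
$$

**Lemma 1.** *We have $c_1\cdots c_n\le |K(\Gamma,c)|\cdot\det\Gamma$.*

*Proof.* Let $Q=[0,c_1)\times\dots\times[0,c_n)$. As $x$ ranges over a fundamental cell of $\Gamma$, the finite set $X=(x+\Gamma)\cap Q$ has average cardinality $\operatorname{vol}(Q)/\det\Gamma$. Fix an $x$ for which $|X|$ is at least this average, and choose $p\in X$ with $\sigma(p)$ minimal. Then $X-p\subseteq K(\Gamma,c)$. ∎

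**Lemma 2.** *Let $b_1\ge\dots\ge b_d>0$ have sum $1$, and suppose that $b_1\cdots b_n\le 1-b_1-\dots-b_n$ for $1\le n<d$. Then $b_1\cdots b_d\ge 1/t^2$, with equality only if $b=a$.*

*Proof.* Put $D_j=\sum_{i\le j}(a_i-b_i)$, so that $D_d=0$. Let $n$ be the least index with $D_n<0$, or let $n=d$ if there is no such index. In either case $D_n\le0$, and $D_j\ge0$ for $j<n$. The inequality $\log x\le x-1$ and summation by parts give
$$
\log\frac{a_1\cdots a_n}{b_1\cdots b_n}
\ \le\ \sum_{i=1}^n\frac{a_i-b_i}{b_i}
\ =\ \frac{D_n}{b_n}+\sum_{j=1}^{n-1}D_j\Bigl(\frac1{b_j}-\frac1{b_{j+1}}\Bigr)
\ \le\ 0. \tag{2}
$$
If $n<d$, then the hypothesis and (1) give
$$
b_1\cdots b_n\le 1-b_1-\dots-b_n=a_1\cdots a_n+D_n<a_1\cdots a_n,
$$
which contradicts (2). So $n=d$, and (2) is the claimed bound. Equality forces $a_i=b_i$ for every $i$, because $\log x<x-1$ for $x\ne1$. ∎

## 3. The volume bound

### The simplex $S_{d,k}$ belongs to the family

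The lattice points in the interior of $S_{d,k}$, together with those in the relative interior of the facet opposite $0$, are the positive integer solutions of $\sum_{i<d}x_i/s_i+x_d/h\le1$. By (1), this inequality reads
$$
\sum_{i<d}\frac{x_i-1}{s_i}+\frac{x_d}{h}\le\frac1t .
$$
Since $s_i\le t$ for $i<d$, the solutions are $(1,\dots,1,j)$ with $1\le j\le k+1$. Equality holds only for $j=k+1$. Thus $S_{d,k}\in\mathcal S^d(k,1)$. Its volume is $th/d!=(k+1)t^2/d!$.

### Coordinates

Let $S\in\mathcal S^d(k,1)$, and let $F$ be a facet with exactly one lattice point in its relative interior. Apply an affine map that sends the vertices of $F$ to $e_1,\dots,e_d$ and the remaining vertex to $0$. It maps $S$ onto $\Delta=\operatorname{conv}(0,e_1,\dots,e_d)$, and it maps $\mathbb Z^d$ onto a lattice $\Lambda$ with
$$
\mathbb Z^d\subseteq\Lambda,\qquad \det\Lambda=\frac1{d!\operatorname{vol}(S)} .
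$$
The lattice point in the relative interior of $F$ becomes a point $b\in\Lambda$ with $b>0$ and $\sigma(b)=1$. Number the vertices of $F$ so that $b_1\ge\dots\ge b_d$.

Write $K=K(\Lambda,b)$. The map $y\mapsto b-y$ is a bijection from $K$ onto $\{x\in\Lambda: x>0,\ \sigma(x)\le1\}$. The latter set consists of $b$ and the $k$ points of $\Lambda$ in the interior of $\Delta$. Hence
$$
|K|=k+1,\quad\text{and $0$ is the only point $y\in K$ with $\sigma(y)=0$.} \tag{3}
$$

### The product–sum inequalities

We claim that
$$
b_1\cdots b_n\le 1-b_1-\dots-b_n\qquad(1\le n<d). \tag{4}
$$
Put $c=(b_1,\dots,b_n)$ and $r=1-\sigma(c)>0$. Define a linear map $A$ of $\mathbb R^n$ by $Az=z-\sigma(z)c$. It is the identity on the hyperplane $\sigma=0$, and $\sigma(Az)=r\sigma(z)$. So $\Gamma=A\mathbb Z^n$ is a lattice of determinant $r$.

Suppose that $z\in\mathbb Z^n$ and $Az\in K(\Gamma,c)$. Then $\sigma(z)\ge0$. Consider
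$$
y=(z_1,\dots,z_n,0,\dots,0)-\sigma(z)\,b\ \in\ \Lambda .
$$
Its first $n$ coordinates form the vector $Az<c$, and its other coordinates are at most $0$. Thus $y<b$. Also $\sigma(y)=0$, so (3) gives $y=0$, and hence $Az=0$. Therefore $K(\Gamma,c)=\{0\}$, and Lemma 1 gives (4).

### The bound

By (4), Lemma 2 applies to $b$. Combining it with Lemma 1 for $\Lambda$ and $b$, we obtain
$$
d!\operatorname{vol}(S)=\frac1{\det\Lambda}\le\frac{k+1}{b_1\cdots b_d}\le(k+1)t^2. \tag{5}
$$

## 4. Uniqueness

Suppose that equality holds throughout (5). Then $\det\Lambda=1/(th)$, and $b=a$ by Lemma 2. We determine $\Lambda$. Call $\sigma(y)$ the *height* of $y$.

**Step 1: the points of height zero.** For $i<d$ put
$$
u_i=\frac{e_i-e_d}{s_i}.
$$
The vector $u_i+(t/s_i)a$ has last coordinate $0$, and its $j$th coordinate is the integer $t/(s_is_j)$ for $j\notin\{i,d\}$. Its height $t/s_i$ is an integer, so its $i$th coordinate is an integer too. Since $a\in\Lambda$ and $\mathbb Z^d\subseteq\Lambda$, it follows that $u_i\in\Lambda$.

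Let $U=\mathbb Zu_1+\dots+\mathbb Zu_{d-1}$. Call a point $y\in\Lambda$ *reduced* if $0\le y_i<1/s_i$ for all $i<d$. By division with remainder, every $y\in\Lambda$ is congruent modulo $U$ to a reduced point $\overline y$, which has the same height. A reduced point satisfies $y_i<b_i$ for $i<d$, and $y_d\le\sigma(y)$. Since $b_d=1/t$,
$$
\text{every reduced point with height in $[0,1/t)$ lies in $K$.} \tag{6}
$$
If $y\in\Lambda$ has height $0$, then (6) and (3) give $\overline y=0$. So $U$ is exactly the set of points of $\Lambda$ of height $0$.

**Step 2: a basis.** Since $\mathbb Z^d$ has finite index in $\Lambda$, the group $\sigma(\Lambda)$ is infinite cyclic. Choose a reduced point $w$ whose height is its positive generator. By Step 1, the vectors $u_1,\dots,u_{d-1},w$ form a basis of $\Lambda$.

In the matrix with these columns, add the first $d-1$ rows to the last row. The result is triangular, with diagonal entries $1/s_1,\dots,1/s_{d-1},\sigma(w)$. Thus $\det\Lambda=\sigma(w)/t$, and so $\sigma(w)=1/h$.

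**Step 3: the last basis vector.** For $j=0,\dots,k$, the points $\overline{jw}$ have distinct heights $j/h\in[0,1/t)$. They lie in $K$ by (6), and they exhaust $K$ by (3). So $K$ has no point of height at least $1/t$. By the definition of $K$, it follows that
$$
\text{every reduced point $y$ with $\sigma(y)\ge 1/t$ has $y_d\ge1/t$.} \tag{7}
$$

Put $p=(k+1)w$, which has height $1/t$. We apply (7) twice.

- The last coordinate of $\overline p$ is at least $1/t$, its other coordinates are nonnegative, and its height is $1/t$. Hence $\overline p=e_d/t$. In particular, $e_d/t\in\Lambda$.
- The point $w+e_d/t$ is therefore a reduced point of $\Lambda$, and its height exceeds $1/t$. Hence $w_d\ge0$.

Since $w$ is reduced, we now have $w\ge0$, and so $p\ge0$. Together with $\sigma(p)=1/t$ and $p\in e_d/t+U$, this gives
$$
0\le p_i\le\frac1t\quad\text{and}\quad p_i\in\frac1{s_i}\mathbb Z\qquad(i<d).
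$$
If $d\ge3$, then $s_i<t$ for every $i<d$, which forces $p=e_d/t$. If $d=2$, then $s_1=t=2$, so $p$ is $e_1/2$ or $e_2/2$. Exchanging the two coordinates preserves $\Delta$ and $U$, so we may again assume that $p=e_d/t$. Thus $w=e_d/h$.

**Conclusion.** For $i<d$ we have $e_i/s_i=u_i+(h/s_i)w$, and $h/s_i$ is an integer. So $\Lambda=U+\mathbb Zw$ has the basis
$$
\frac{e_1}{s_1},\ \dots,\ \frac{e_{d-1}}{s_{d-1}},\ \frac{e_d}{h}.
$$
The linear map $\operatorname{diag}(s_1,\dots,s_{d-1},h)$ therefore carries $\Lambda$ onto $\mathbb Z^d$ and $\Delta$ onto $S_{d,k}$. Composing it with our change of coordinates gives a unimodular transformation that maps $S$ onto $S_{d,k}$. Conversely, unimodular transformations preserve volume. This proves the Theorem. ∎
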